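\documentclass[aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\smin}{\sigma_{\min}}

\begin{document}
\title{Is a L\'evy Market Harder to Measure?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
When $N$ assets are observed for $T$ days and $N/T$ is not small, their
measured correlations are dressed with noise. Burda, Jurkiewicz and Nowak
quantified this effect for Gaussian returns. For returns which mix independent
L\'evy factors, they left open how to determine the mixing matrix $A$. We prove
that in this case the dressing can be removed. For symmetric stable factors of
any index $0<\alpha<2$ and any fixed $N/T<1$, an arbitrary invertible $A$ can be
recovered with a relative error, in operator norm, which vanishes as a power of
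$N$. For $T\le N$ this is impossible. The directions of the columns of $A$ are
found with accuracy $\sqrt N(\log N/T)^{1/\alpha}$. This rate is optimal up to
the logarithm, and it beats the limit $\sqrt{N/T}$ known for factors with light
tails. For $1<\alpha<2$, the estimation error no longer increases the risk of a
diversified optimal portfolio at large $N$. The estimator is defined by a
search which we do not claim to be computationally efficient.
\end{abstract}

\maketitle

\section{Introduction}

More than two decades ago, Burda, Jurkiewicz and Nowak \cite{BJN} compared two
descriptions of a market of $N$ assets recorded over $T$ days. For Gaussian
returns they gave exact answers in terms of $a=N/T<1$. A unit covariance matrix
shows up in the data with its spectrum smeared over
$[(1-\sqrt a)^2,(1+\sqrt a)^2]$. The portfolio optimized on these data carries
a risk $\Sigma$ which exceeds the true minimum by the factor
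\begin{equation}
\Sigma/\Sigma_{\min}=1/\sqrt{1-a}\,.
\label{gauss}
\end{equation}
They then argued that fat tails call for a second description, in which the
returns are combinations $\sum_kA_{ik}\Lambda_k$ of independent L\'evy factors.
There the empirical covariance has large eigenvalues of purely random origin.
They named the determination of $A$ as the key to separating signal from noise,
and did not solve it.

One might expect the L\'evy answer to be a worse version of the Gaussian one.
We shall show that it is better. Once $T$ exceeds $N$ by any fixed percentage,
the data determine $A$ with vanishing relative error. No sparsity, conditioning
or other structure of $A$ is needed.

We first recall earlier work, define the model and quote the results. The
middle part of the paper derives the reconstruction. We list properties of a
typical L\'evy matrix, show that any substantial mixing of its rows destroys
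them, and turn this rigidity into an estimator. In the last part we prove lower
bounds, return to portfolios and discuss what remains open.

\section{Historical background}

Stable laws entered finance with Mandelbrot, and portfolio theory with Fama
\cite{MF}. Noise in large financial correlation matrices was recognized in 1999
\cite{NOISE}, by comparison with the Marchenko--Pastur law. Its effect
(\ref{gauss}) on risk was also studied by Pafka and Kondor \cite{PK}. The
cleaning methods developed since then \cite{CLEAN} correct the empirical
eigenvalues but keep the empirical eigenvectors, so for a general covariance a
finite error remains at fixed $a$. For infinite variance the limiting spectrum
of the empirical covariance was found in \cite{BDG}, and it is again smeared.
Simulations of portfolio optimization indicated that fatter tails demand longer
records \cite{KCPM}.

In statistics the determination of $A$ is called independent component
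analysis \cite{COMON}. Its dependence on the dimension was settled by Auddy and
Yuan \cite{AY} for factors with more than eight moments and nonzero excess
kurtosis. The best possible error of the column directions is then of order
$\min(1,\sqrt{N/T})$, so consistency requires $T/N\to\infty$. Anderson, Goyal,
Nandi and Rademacher \cite{AGNR} gave polynomial-time algorithms for
heavy-tailed factors, using polynomially many observations.

At fixed $N$, infinite variance is known to allow convergence faster than
$T^{-1/2}$, both in autoregression \cite{DKL} and in source separation
\cite{SYM}. One can also read the columns of $A$ from the directions of extreme
observations \cite{EXT}, and there are high-dimensional methods of this kind
under structural assumptions on $A$ \cite{BB}. For $T$ proportional to $N$,
however, extreme days do not directly reveal a general $A$. The largest move of
a typical factor is of order $T^{1/\alpha}$, while the other factors on the same
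day form a vector of comparable length $N^{1/\alpha}$. We know of no earlier
result which recovers an unstructured $A$ from stable data at fixed $N/T$.

Our starting point is borrowed from dictionary learning \cite{SWW}: the data
have the same row space as the factors, so one should look for a distinguished
basis of that space. The other borrowed tools are credited where they are used.

\section{Modeling a L\'evy market}

We take the symmetric, centered version of the model of \cite{BJN}. The
$N\times T$ matrix of returns is
\begin{equation}
X=A\Lambda\,,
\end{equation}
where $A$ is an unknown invertible $N\times N$ matrix. The entries of $\Lambda$
are independent copies of a variable $\xi$ with $\E e^{iz\xi}=e^{-|z|^\alpha}$,
and $\alpha\in(0,2)$ is known.

Below, $p$ and $q$ are row vectors and $Y_t$ is column $t$ of a matrix $Y$. We
write $\|Y\|$ for the Euclidean operator norm and
$\smin(Y)=\min_{\|q\|_2=1}\|qY\|_2$. Let $\UU=\{q:\|q\|_\alpha\le1\}$. Put
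$\nu=\alpha/(\alpha-1)$ for $\alpha>1$ and $\nu=\infty$ for $\alpha\le1$. Then
$\sup_{q\in\UU}qu=\|u\|_\nu$, and $\nu>2$.

Stability means that $q\Lambda_t$ is distributed as $\|q\|_\alpha\xi$. The
density $g$ of $\xi$ is comparable to $(1+|x|)^{-1-\alpha}$ and has finite
Fisher information for shifts \cite{ZOL}. In particular, for $x\ge1$,
\begin{equation}
\E\min(\xi^2/x^2,1)\le Cx^{-\alpha}\,,\qquad
\Prob(\|\Lambda_t\|_2>x)\le CNx^{-\alpha}\,.
\label{tails}
\end{equation}
The second bound follows from the first by Markov's inequality.

Fix $\varepsilon\in(0,1]$. Positive constants $c,C$ depend only on $\alpha$ and
$\varepsilon$, and exponents $\delta>0$ only on $\alpha$. We assume that $N$ is
large enough in terms of $\alpha$ and $\varepsilon$. An event is {\em likely}
if its probability is $1-O(N^{-2})$.

The order and signs of the factors cannot be observed. To {\em align} an
estimate $\hat A$ means to apply a signed permutation to its columns. For an
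aligned estimate we write
\begin{equation}
B=A^{-1}\hat A\,,\qquad F=B-{\rm diag}\,B\,,\qquad
r=(\log N/T)^{1/\alpha}\,.
\end{equation}
The column $F_j$ measures how much of the other factors leaks into the
estimate of factor $j$. We now quote the three results.

\medskip\noindent
{\bf Theorem 1.} {\em Let $T\ge(1+\varepsilon)N$. There is an estimator
$\hat A(X)$ such that, for every invertible $A$, it is likely that after
alignment}
\begin{gather}
\|B-1\|\le N^{-\delta}\,,\label{op}\\
\max_j\|F_j\|_\nu\le CN^{1/\nu}r\,,\qquad
\max_j\|F_j\|_2\le C\sqrt N\,r\,,\label{col}\\
\|qB^{\pm1}\|_\alpha\le C\|q\|_\alpha\quad\mbox{for all }q\,.\label{iso}
\end{gather}

By (\ref{op}), the quadratic form $\hat A\hat A^\top$ lies between
$(1\pm3N^{-\delta})AA^\top$. Hence every eigenvalue of $AA^\top$, the
counterpart of the covariance matrix, is recovered with vanishing relative
error. The combination $\sqrt N\,T^{-1/\alpha}$ in (\ref{col}) is of order one
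at $N\approx T^{2/\alpha}$, the scale which appeared perturbatively in
\cite{BJN}.

\medskip\noindent
{\bf Theorem 2.} {\em Let $\hat A$ be any estimator.

(i) If $T\le N$, the infimum over $A$ of the probability that some alignment
gives $\|B-1\|\le1/10$ is at most $N^{-1/2}$.

(ii) If $T\ge N$, there is an $A$ for which, with probability at least $1/2$,
no alignment gives both $\|B-1\|\le1/10$ and
$\max_j\|F_j\|_2\le c\sqrt N\,T^{-1/\alpha}$.

(iii) Statement (ii) also holds with its last inequality replaced by
$\max_j\|F_j\|_\infty\le cr$.}
\medskip

Thus the threshold $T/N=1$ is sharp, and both rates in (\ref{col}) are optimal
up to $(\log N)^{1/\alpha}$. For $\alpha\le1$ the first is optimal up to a
constant.

Now let $1<\alpha<2$, a range containing the empirical values $1.5$--$1.8$
quoted in \cite{BJN}. A portfolio $p$ with $\sum_ip_i=1$ has a return
distributed as $\Sigma(p)\xi$, where $\Sigma(p)=\|pA\|_\alpha$ is its risk. Put
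$b=A^{-1}(1,\dots,1)^\top$. By H\"older's inequality the smallest risk is
$\Sigma_{\min}=1/\|b\|_\nu$. It is attained at $pA=q(b)$, where
\begin{equation}
q(b)_j={\rm sign}(b_j)\,|b_j|^{\nu-1}/\|b\|_\nu^\nu\,.
\label{qb}
\end{equation}
We measure the concentration of this portfolio by
$\omega=\|q(b)\|_2/\|q(b)\|_\alpha$. An even spread over $k$ factors gives
$\omega=k^{1/2-1/\alpha}$.

\medskip\noindent
{\bf Theorem 3.} {\em Let $1<\alpha<2$ and $T\ge(1+\varepsilon)N$. Let $\hat p$
be the optimal portfolio computed from the estimator of Theorem 1. For any
sequence of invertible matrices $A$, as $N\to\infty$,}
\begin{equation}
1\le\frac{\Sigma(\hat p)}{\Sigma_{\min}}\le
1+o_{\Prob}(1)+O_{\Prob}\!\left(\omega\,(N\log N/T)^{1/\alpha}\right).
\label{risk}
\end{equation}

The benchmark behind (\ref{gauss}) is $A=1$, for which
$\omega=N^{1/2-1/\alpha}$. There the factor $1/\sqrt{1-a}$ is replaced by $1$
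for every $a<1$, although the estimator has no prior information about $A$.

\section{Typical matrices}
\label{sec:typ}

In this section and the next we use only $n=\lceil(1+\varepsilon/2)N\rceil$
days. Put
\[
\eta=\varepsilon/20\,,\qquad m=\lceil N^{1/4}\rceil\,,\qquad \zeta=N^{-1/4}\,,
\]
so that $n\le2N$ and $(1-3\eta)n\ge(1+\varepsilon/4)N$. By (\ref{tails}) we can
fix a constant $L\ge1$ with
$\Prob(\|\Lambda_t\|_2>LN^{1/\alpha})\le\eta/32$. Chernoff's bound then makes
it likely that
\begin{equation}
\#\{t\le n:\|\Lambda_t\|_2>LN^{1/\alpha}\}\le\eta n/16\,.
\label{wild}
\end{equation}

For an $N\times n$ matrix $Y$ define
\[
\rho(x)=\frac{|x|}{1+|x|}\,,\qquad \Phi(qY)=\sum_{t\le n}\rho(qY_t)\,,\qquad
\KK(Y)=\{q:\Phi(qY)\le\eta n\}\,.
\]
The set $\KK(Y)$ is symmetric and star-shaped. It consists of the combinations
of rows which look safe in the sample. Let
$G(Y)=\{t:\|Y_t\|_2\le3LN^{1/\alpha}\}$ be the set of quiet days, and let $Y_G$
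keep only the columns in a set $G$. Finally, let $[Y]_\theta$ be $Y$ with each
entry clipped to $[-\theta,\theta]$.

We call $Y$ {\em typical} if it has the following four properties. The constant
$\kappa$ and the deterministic number $s=s(N,\alpha,\varepsilon)\in[c,C]$ are
chosen below.
\begin{itemize}
\item[(T1)] For every $q\ne0$, at least $2\eta n$ of the numbers $|qY_t|$ are
at least $\kappa\|q\|_\alpha$, and at most $\eta n/2$ of them exceed
$\|q\|_\alpha/\kappa$.
\item[(T2)] The projection of $\KK(Y)$ on any $m$ coordinates contains the
$\ell_\alpha$ ball of radius $(1-\zeta)s$ and is contained in that of radius
$(1+\zeta)s$.
\item[(T3)] $\smin(Y_{G(Y)})\ge N^{1/\alpha}(\log N)^{-6/\alpha}$.
\item[(T4)] $\|[Y]_\theta\|\le\theta(1+N\theta^{-\alpha})^{1/2}\log^2N$ for
every power of two $\theta\in[1,N^{2/\alpha}]$.
\end{itemize}
Signed permutations of the rows preserve these properties. We shall prove that
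{\em $\Lambda$ is likely to be typical}.

\subsection*{Bounds up to a constant}

For (T1) we use random rounding, following Livshyts \cite{LIV}. Let
$h=\beta N^{-1/\alpha}$ with a small constant $\beta$. Let $\mathcal N$ be the
set of $q'\in h\mathbb Z^N$ with $1/2\le\|q'\|_\alpha\le2$. The volume of $\UU$
is at most $(CN^{-1/\alpha})^N$, so $|\mathcal N|\le(C/\beta)^N$.

Assume (\ref{wild}) and take $\|q\|_\alpha=1$. Round the coordinates of $q$
independently and without bias to neighboring points of $h\mathbb Z$. The
result $q'$ lies in $\mathcal N$, and $(q'-q)\Lambda_t$ has variance at most
$h^2\|\Lambda_t\|_2^2$. Put $\kappa_1=4\beta L/\sqrt\eta$. On each day not
counted in (\ref{wild}), this error exceeds $\kappa_1$ with probability at most
$\eta/16$. Hence some $q'\in\mathcal N$ satisfies
$|(q'-q)\Lambda_t|\le\kappa_1$ on all but $\eta n/8$ days.

If $|q\Lambda_t|\ge\kappa_1$ on fewer than $2\eta n$ days, then
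$|q'\Lambda_t|\le2\kappa_1$ on at least $(1-3\eta)n$ days. Since $g$ is bounded,
the probability that such a $q'\in\mathcal N$ exists is at most
\[
(C/\beta)^N\,2^n\,(C\beta)^{(1+\varepsilon/4)N}\le e^{-N}
\]
for small $\beta$, which we now fix. Next let $U\ge2\kappa_1$. If
$|q\Lambda_t|>U$ on more than $\eta n/2$ days, then $|q'\Lambda_t|>U/2$ on at
least $\eta n/4$ days. Such a $q'$ exists with probability at most
$(C/\beta)^N2^n(CU^{-\alpha})^{\eta n/4}\le e^{-N}$ for a large constant $U$.
This proves (T1) with $\kappa=\min(\kappa_1,1/U)$.

For any $Y$ obeying (T1) we have
\begin{equation}
2\eta n\,\rho(\kappa\|q\|_\alpha)\le\Phi(qY)\le\eta n/2+n\|q\|_\alpha/\kappa\,,
\label{phi}
\end{equation}
and therefore
\begin{equation}
(\kappa\eta/2)\,\UU\subset\KK(Y)\subset\kappa^{-1}\UU\,.
\label{sandwich}
\end{equation}

\subsection*{Sharp projections}

With so few days, a large $q$ can look safe because its coordinates are tuned
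to cancel one another in the sample. The content of (T2) is that, seen on a few
coordinates, this overfitting only rescales the ball and leaves its shape
intact. Exact stability is essential here.

For a set $J$ of $m$ coordinates and $w\in\mathbb R^J$, put
\[
\Psi_J(w)=\inf\{\Phi(q\Lambda):q_J=w\}\,.
\]
The rows in $J$ contribute to $q\Lambda$ a vector of independent copies of
$\|w\|_\alpha\xi$, independent of the other rows. Thus
$\E\Psi_J(w)=f(\|w\|_\alpha)$, with one function $f$ for all $J$.

We have $f(0)=0$, and $|f(x)-f(x')|\le n\E\rho((x-x')\xi)$ because $\rho$ is
subadditive. By (\ref{phi}), $f(2/\kappa)\ge(4/3-o(1))\eta n$. We may therefore
define $s$ as the smallest solution of $f(s)=\eta n$. These bounds give
$c\le s\le2/\kappa$.

Changing one column of $\Lambda$ changes $\Psi_J(w)$ by at most one.
McDiarmid's inequality \cite{MCD} bounds the probability of a deviation
$N^{2/3}$ from the mean by $2\exp(-2N^{4/3}/n)\le2\exp(-N^{1/3})$. It is likely
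that all $|\Lambda_{it}|\le N^{4/\alpha}$, and then $\Psi_J$ is Lipschitz in the
maximum norm with constant $nmN^{4/\alpha}$. The spheres $\|w\|_\alpha=s$, for
all $J$ together, have a net of mesh $N^{-3-4/\alpha}$ with at most $N^{Cm}$
points. Since $m\log N=o(N^{1/3})$, it is likely that
\begin{equation}
|\Psi_J(w)-\eta n|\le2N^{2/3}\qquad
\mbox{for all } J \mbox{ and all } \|w\|_\alpha=s\,.
\label{conc}
\end{equation}

Assume (T1) and (\ref{conc}). If $s\le\|q\|_\alpha\le3/\kappa$, at least
$\eta n$ of the numbers $|q\Lambda_t|$ lie in $[\kappa s,3/\kappa^2]$. On
$[\kappa s/2,3/\kappa^2]$ the function $x\rho'(x)$ is bounded below, so
\begin{equation}
\Phi((1-x)q\Lambda)\le\Phi(q\Lambda)-cxn\,,\qquad 0\le x\le1/2\,.
\label{slope}
\end{equation}
Note that $\zeta n\ge N^{3/4}$ is much larger than $N^{2/3}$.

Suppose that some $q\in\KK(\Lambda)$ has $\|q_J\|_\alpha>(1+\zeta)s$. Then
$\lambda=s/\|q_J\|_\alpha\le1-\zeta/2$, and (\ref{slope}) gives
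$\Psi_J(\lambda q_J)\le\eta n-c\zeta n/2$. This contradicts (\ref{conc}).

Conversely, by (\ref{conc}) each $w$ with $\|w\|_\alpha=s$ extends to a $q$
with $\Phi(q\Lambda)\le\eta n+3N^{2/3}$. By (\ref{phi}) this $q$ has
$\|q\|_\alpha\le3/\kappa$, so (\ref{slope}) gives $(1-\zeta)q\in\KK(\Lambda)$.
Since $\KK(\Lambda)$ is star-shaped, (T2) follows.

\subsection*{Singular values}

For (T4), condition on the moduli of the entries. Their signs remain
independent and uniform. The matrix Rademacher inequality \cite{TROPP} gives
$\Prob(\|[\Lambda]_\theta\|\ge x)\le(N+n)e^{-x^2/(2v_*)}$, where $v_*$ is the
largest squared length of a row or column of $[\Lambda]_\theta$. By
(\ref{tails}) and Bernstein's inequality,
$v_*\le C\theta^2(N\theta^{-\alpha}+\log N)$ with probability $1-O(N^{-3})$. A
union bound over the $O(\log N)$ values of $\theta$ proves (T4).

A bound like (T3) for the full matrix is due to Han \cite{HAN}. We need it on
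the quiet days alone, so we give a proof, adapting his comparison with a
Gaussian matrix. It uses two published results.

(a) If $n'\ge(1+\varepsilon/4)N$, an $N\times n'$ matrix of independent Gaussian
entries with variance $v$ and arbitrary means has $\smin\ge c\sqrt{vN}$ with
probability at least $1-e^{-cN}$. This is a case of Theorem 1 of \cite{TIKH}.

(b) Let a symmetric $d\times d$ matrix have independent entries on and above
the diagonal, each with variance at most $v$ and within $R$ of its mean.
Compare it with the Gaussian matrix having the same means and variances. With
probability at least $1-de^{-\tau}$, their spectra are within Hausdorff distance
$C(\sqrt{v\tau}+(Rvd)^{1/3}\tau^{2/3}+R\tau)$. This is a case of the spectrum
universality theorem of \cite{BVH}.

Set $K=\log^6N$ and $\theta=(N/K)^{1/\alpha}$. Splitting the L\'evy measure,
write $\Lambda=Q+Z$ with $Q$ and $Z$ independent, where $Z_{it}$ is the compound
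Poisson sum of the jumps of modulus in $[\theta/2,\theta]$. Their rate is of
order $K/N$. It is likely that no entry has more than four such jumps, and we
condition on this event. The $Z_{it}$ are then independent, identically
distributed, symmetric and bounded by $4\theta$. Their variance $v$ is of order
$\theta^2K/N$.

It is likely that each column of $Z$ has at most $CK$ nonzero entries, so that
$\|Z_t\|_2\le C\theta\sqrt K\le N^{1/\alpha}$. Together with (\ref{wild}), this
shows that
\[
G_0=\{t:\|Q_t\|_2\le2LN^{1/\alpha}\}
\]
is likely to be contained in $G(\Lambda)$ and to have at least
$(1+\varepsilon/4)N$ elements.

Fix any $Q$ for which $G_0$ is this large. Let $\mu=c\sqrt{vN}$ be the bound in
(a), which is of order $\theta\log^3N$. Consider the matrix
\[
\begin{pmatrix}0&\Lambda_{G_0}\\ \Lambda_{G_0}^\top&-\mu\,1\end{pmatrix}.
\]
Its eigenvalues are $-\mu$ and the roots of $\lambda(\lambda+\mu)=\sigma^2$,
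where $\sigma$ runs over the $N$ singular values of $\Lambda_{G_0}$. By (a), its
Gaussian counterpart is likely to have no eigenvalue in $(-\mu/2,\mu/2)$. By
(b) with $\tau=4\log N$, the two spectra are likely to be within
$C\theta(\log N)^{8/3}\le\mu/4$ of each other. All nonnegative roots are then
at least $\mu/4$, so $\smin(\Lambda_{G_0})\ge\mu/2\ge\theta$. Adding columns
cannot decrease $\smin$, and (T3) follows.

\section{Rigidity}
\label{sec:rig}

We now prove a deterministic statement. {\em If $Y$ and $Y'=MY$ are both
typical, then $M$ is invertible,
\begin{equation}
\|qM^{\pm1}\|_\alpha\le D\|q\|_\alpha\,,\qquad
\|M^{\pm1}u\|_\nu\le D\|u\|_\nu
\label{Miso}
\end{equation}
for all $q,u$ with $D=2/(\kappa^2\eta)$, and there is a signed permutation
matrix $P$ such that}
\begin{equation}
\|M-P\|\le N^{-\delta}\,.
\label{rigid}
\end{equation}
In the proof, $\ell$ denotes a factor $(\log N)^C$ which may change from line
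to line.

Invertibility follows from (T1). By definition $\KK(Y')M=\KK(Y)$, so
(\ref{sandwich}) gives the first bound in (\ref{Miso}). The second follows by
duality.

Next we bound $M$ in the Euclidean norm. For $t\in G=G(Y)$,
\[
\|Y'_t\|_\infty\le\|MY_t\|_\nu\le D\|Y_t\|_2\le3LDN^{1/\alpha}\,.
\]
Thus $Y'_G$ is unchanged by clipping at a level of order $N^{1/\alpha}$, and
(T4) gives $\|MY_G\|\le\ell N^{1/\alpha}$. By (T3), $\|M\|\le\ell$.

Consider the norm $h_Y(u)=\sup_{q\in\KK(Y)}qu$. It obeys $h_{Y'}(Mu)=h_Y(u)$
and $h_Y(u)\le\|u\|_\nu/\kappa$. If $u$ has at most $m$ nonzero coordinates,
(T2) gives $|h_Y(u)/s-\|u\|_\nu|\le\zeta\|u\|_\nu$. For a general $u$, removing
the $m$ largest coordinates leaves a vector with entries at most
$m^{-1/2}\|u\|_2$, and hence with $\ell_\nu$ norm at most
$m^{1/\nu-1/2}\|u\|_2$. By the triangle inequality,
\[
\big|h_Y(u)/s-\|u\|_\nu\big|\le CN^{-\delta_0}\|u\|_2\,,\qquad
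\delta_0=\tfrac14(\tfrac12-\tfrac1\nu)>0\,.
\]
The same holds for $Y'$, with the same $s$. Using $\|M\|\le\ell$ we obtain
\begin{equation}
\big|\,\|Mu\|_\nu-\|u\|_\nu\big|\le\ell N^{-\delta_0}\|u\|_2\,.
\label{near}
\end{equation}
The number $s$, which contains the whole effect of overfitting, has dropped
out.

For $\nu\ne2$ the isometries of $\ell_\nu$ are signed permutations. We use a
quantitative form of the classical argument \cite{LAMP}. Suppose first that
$\nu<\infty$. For real $x,y$,
\[
|x+y|^\nu+|x-y|^\nu\ge2(x^2+y^2)^{\nu/2}
\ge2|x|^\nu+2|y|^\nu+2(2^{\nu/2}-2)\min(|x|,|y|)^\nu\,.
\]
The first step is convexity. The second holds because
$(x^2+y^2)^{\nu/2}-|x|^\nu-|y|^\nu$ is nondecreasing in $|x|$ and in $|y|$. Sum
this inequality over the entries of two columns $j\ne k$ of $M$, and apply
(\ref{near}) to $e_j$, $e_k$ and $e_j\pm e_k$. The result is
\[
\sum_i\min(|M_{ij}|,|M_{ik}|)^\nu\le\ell N^{-\delta_0}\,.
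\]
Each row therefore has at most one entry of modulus above
$\tau=N^{-\delta_0/(2\nu)}$. In a column, the entries of modulus at most $\tau$
contribute at most $\tau^{\nu-2}\ell$ to the sum
$\|M_j\|_\nu^\nu=1+O(\ell N^{-\delta_0})$. So each column has at least one entry
above $\tau$. By counting, each row and each column has exactly one, and its
modulus is $1$ up to a negative power of $N$.

If $\nu=\infty$, (\ref{near}) gives in each column $j$ an entry with
$|M_{ij}|=1+O(\ell N^{-\delta_0})$. Applied to $e_j\pm e_k$, it gives
$|M_{ij}|+|M_{ik}|\le1+\ell N^{-\delta_0}$. All other entries of that row are
thus $O(\ell N^{-\delta_0})$, and different columns select different rows.

In both cases there is a signed permutation $P$ with
$\max_{ij}|M_{ij}-P_{ij}|\le N^{-\delta_1}$. Replacing $Y'$ by $P^{-1}Y'$, we may
write $M=1+E$ with $|E_{ij}|\le N^{-\delta_1}$.

It remains to pass from the entries of $E$ to its operator norm. By
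(\ref{Miso}) the rows of $E$ have bounded $\ell_\alpha$ norm. Their Euclidean
norms are therefore at most $CN^{-\delta_1(1-\alpha/2)}\le N^{-\delta_2}$, for
some $\delta_2\in(0,1)$. Hence $|Y'_{it}-Y_{it}|\le3LN^{1/\alpha-\delta_2}$ for
$t\in G$.

Take $K=N^{\delta_2/2}$ and a power of two $\theta$ within a factor of two of
$(N/K)^{1/\alpha}$. Decompose
\[
EY=\big([Y']_\theta-[Y]_\theta\big)+S\,,\qquad
S=(Y'-[Y']_\theta)-(Y-[Y]_\theta)\,.
\]
By (T4), the first term has norm at most $\ell\theta\sqrt K$. Property (T4)
also shows that each row and column of $Y$ and $Y'$ has at most $\ell K$
entries exceeding $\theta$ in modulus. So $S$ has at most $\ell K$ nonzero
entries in each row and column. Moreover $|S_{it}|\le|Y'_{it}-Y_{it}|$. The norm
of a matrix is at most the geometric mean of its largest absolute row sum and
column sum, which gives $\|S_G\|\le\ell KN^{1/\alpha-\delta_2}$. By (T3),
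\[
\|E\|\le\frac{\|EY_G\|}{\smin(Y_G)}
\le\ell\,\big(K^{1/2-1/\alpha}+KN^{-\delta_2}\big)\le N^{-\delta}\,.
\]
This proves (\ref{rigid}).

\section{Extracting the signal}
\label{sec:est}

The estimator of Theorem 1 is built in two stages. Let $X^{(1)}$ consist of the
first $n$ days. Using only these, choose any $W$ for which $WX^{(1)}$ is
typical. It is likely that $A^{-1}$ is one such choice, and then $M=WA$ obeys
(\ref{Miso}) and (\ref{rigid}).

Condition on the first $n$ days and relabel the factors, with signs, so that
$P=1$. This does not change the law of the remaining $T'=T-n\ge cT$ days. On
those days we observe
\[
y_t=WX_t=M\Lambda_t\,,\qquad \|M-1\|\le N^{-\delta}\,.
\]
The second stage measures $M$ from the large moves of single factors, which can
now be recognized. Put
\[
K=C_0\log N\,,\qquad H=(T'/K)^{1/\alpha}\,,\qquad V=8H+2LN^{1/\alpha}\,,
\]
with a large constant $C_0$, and define
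\begin{equation}
R_j=\{t>n:|y_{jt}|\ge H,\ \|y_t\|_2\le V\}\,,\qquad
\mu_{kj}=\mathop{\rm median}_{t\in R_j}\ \frac{y_{kt}}{y_{jt}}\,.
\end{equation}

We have $V\le CH(\log N)^{1/\alpha}$. On a day with $\|y_t\|_2\le V$ it follows
that $|y_{jt}-\Lambda_{jt}|\le2N^{-\delta}V\le H/2$. Therefore
$R_j^-\subset R_j\subset R_j^+$, where
\begin{align*}
R_j^+&=\{t>n:|\Lambda_{jt}|\ge H/2\}\,,\\
R_j^-&=\Big\{t>n:2H\le|\Lambda_{jt}|\le4H,\
\sum_{i\ne j}\Lambda_{it}^2\le L^2N^{2/\alpha}\Big\}\,.
\end{align*}
The sizes of these sets are binomial, with means of order $K$. For large $C_0$
it is likely that $c_1K\le|R_j^-|\le|R_j^+|\le C_1K$ for all $j$, with
$c_1,C_1$ independent of $C_0$.

The variable $z_t=y_{kt}-(M_{kj}/M_{jj})y_{jt}$ does not involve
$\Lambda_{jt}$. By (\ref{Miso}) it is stable with bounded scale. The set
$R_j^+$ depends only on row $j$, so it is independent of the $z_t$. Given
$|R_j^+|\le C_1K$, the probability that $|z_t|>U$ on at least $c_1K/3$ of its
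days is at most
\[
2^{C_1K}(CU^{-\alpha})^{c_1K/3}\le e^{-K}
\]
for a large constant $U$. Outside this event, most ratios entering the median
are within $U/H$ of $M_{kj}/M_{jj}$. A union bound makes it likely that
\begin{equation}
|\mu_{kj}-M_{kj}/M_{jj}|\le U/H\le Cr\qquad\mbox{for all }j,k\,.
\label{median}
\end{equation}

Finally, choose any invertible $\hat A$ such that $\hat A^{-1}X^{(1)}$ is
typical and $\hat M=W\hat A$ satisfies
\[
\|\hat M-1\|\le N^{-\delta}\,,\qquad
|\mu_{kj}-\hat M_{kj}/\hat M_{jj}|\le U/H\quad\mbox{for all }j,k\,.
\]
On the likely events above such a matrix exists, because the relabeled $A$
qualifies.

Since $B=M^{-1}\hat M$, we have $\|B-1\|\le3N^{-\delta}$. This is (\ref{op})
with a smaller exponent. The matrices $A^{-1}X^{(1)}$ and $\hat A^{-1}X^{(1)}$
are both typical, so (\ref{Miso}) gives (\ref{iso}). By (\ref{median}),
\[
\hat M_j=(\hat M_{jj}/M_{jj})M_j+\Delta_j\,,\qquad \|\Delta_j\|_\infty\le Cr\,.
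\]
Thus $B_j$ is a multiple of $e_j$ plus $M^{-1}\Delta_j$, and
$\|F_j\|_\nu\le D\|\Delta_j\|_\nu\le CN^{1/\nu}r$. H\"older's inequality gives
the second bound in (\ref{col}). Undoing the relabeling and realigning
conjugates $B$ by a signed permutation, which preserves all these bounds.
Theorem 1 is proved.

We fix two conventions about the choices. First, if a required object does not
exist, the procedure returns the unit matrix. For given $N,T$ all conditions
are definable in the real exponential field, which is o-minimal \cite{WILKIE},
so the choices can be Borel functions of the data. Second, let $X_0$ be the
first $N$ columns of $X$, an almost surely invertible matrix. We run the
procedure on $X_0^{-1}X$ and multiply its output by $X_0$. The proof is
unaffected, because $X_0$ belongs to the first stage. The estimator then obeys
\begin{equation}
\hat A(SX)=S\hat A(X)\qquad\mbox{for every invertible }S\,.
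\label{equi}
\end{equation}

\section{Limits of measurement}

We turn to Theorem 2. For part (i) it suffices to take $T=N$, since an
estimator may ignore days. Let $Y$ be the first $N-1$ rows of $\Lambda$ and
$\lambda$ its last row. Write $\lambda=wY+\chi z$, where $z$ is a unit row
vector determined by $Y$ and orthogonal to its rows. Almost surely $\chi\ne0$.

Draw $A$ at random. Its first $N-1$ rows are those of the unit matrix, and its
last row is $(v,\sigma)$. Here $v$ is centered Gaussian with covariance
$e^{4R}\,1$, the sign of $\sigma$ is uniform, and $\log|\sigma|$ is uniform on
$[-R,R]$, all independently. The data consist of $Y$ and the row
\[
(v+\sigma w)Y+\sigma\chi z\,.
\]
For fixed $\Lambda$, the total variation distance between the laws of
$(v+\sigma w,\sigma\chi)$ and $(v,\sigma)$ is at most
$e^{-R}\|w\|_2+|\log|\chi||/(2R)$. By dominated convergence we may replace the
last row of the data by $vY+\sigma z$, changing probabilities by $o(1)$ as
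$R\to\infty$. The new data $\tilde X$ are independent of $\lambda$.

Success now means that $\Lambda\tilde X^{-1}\hat A(\tilde X)$ is within $1/10$
of a signed permutation. Call its probability $\pi$. Let $\Lambda'$ be
$\Lambda$ with $\lambda$ replaced by an independent copy $\lambda'$. Given
$\tilde X$, the successes for $\Lambda$ and $\Lambda'$ are independent and
equally probable. Both therefore occur with probability at least $\pi^2$.

When both occur, $\Lambda'\Lambda^{-1}$ is within $2/9$ of a signed
permutation. Its first $N-1$ rows are those of the unit matrix, so its last row
$\lambda'\Lambda^{-1}$ has its strictly largest modulus in position $N$. But the
coordinates of $\lambda'\Lambda^{-1}$ are exchangeable. Hence $\pi^2\le1/N$, and
letting $R\to\infty$ proves (i).

For (ii) and (iii) we use Assouad's hypercube method \cite{TSY}. Take
$A=1+\gamma u e_1^\top$, where $0<\gamma\le1$, $u_1=0$, and $u_2,\dots,u_N$ are
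independent uniform signs. The first row of $\Lambda$ is observed. Given this
row, each other row $X_{it}=\Lambda_{it}+\gamma u_i\Lambda_{1t}$ is an
independent experiment about its own sign.

The affinity of two shifted densities satisfies
\[
\int\sqrt{g(x)g(x+h)}\,dx\ge(1+h^2)^{-C}\,.
\]
For small $h$ this follows from finite Fisher information, and otherwise from
$g(x+h)\ge c(1+|h|)^{-1-\alpha}g(x)$. Also
$\E\log(1+4\gamma^2\xi^2)\le C\gamma^\alpha$. Affinities multiply over days. By
Markov's inequality, with probability at least $0.9$ over the first row, the
two laws of each other row have affinity
\begin{equation}
\mathcal A\ge\exp(-CT\gamma^\alpha)\,.
\label{aff}
\end{equation}
We condition on such a first row.

The first column of an aligned estimate is
$\hat A_1=B_{11}(e_1+\gamma u)+F_1$. If $\|B-1\|\le1/10$, the guess
${\rm sign}(\hat A_{i1}/\hat A_{11})$ for $u_i$ can be wrong only where
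$|F_{i1}|\ge0.9\gamma$. All possible alignments produce at most $N$ vectors of
guesses, each a function of the data.

For (ii), take $\gamma=c_2T^{-1/\alpha}$ with $c_2$ so small that (\ref{aff})
makes the total variation distance at most $0.1$. This distance equals the mean
of $|2\Prob(u_i=1|X)-1|$. Thus, independently for each $i$, the posterior
probability lies in $[1/3,2/3]$ with probability at least $0.7$. Except with
probability $e^{-cN}$, this holds for at least $N/2$ indices. The signs are
independent given $X$, so all $N$ guesses have at least $N/10$ errors, except
with probability $Ne^{-cN}$. Then $\|F_1\|_2\ge0.9\gamma\sqrt{N/10}$ for every
alignment with $\|B-1\|\le1/10$.

For (iii), take $\gamma=c_2r$ with $c_2$ so small that
$\mathcal A\ge N^{-1/4}$. The smallest error probability for one sign is at
least $\mathcal A^2/4$. By independence, the probability that one of the $N$
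guesses is entirely correct is at most $N(1-N^{-1/2}/4)^{N-1}=o(1)$. Otherwise
$\|F_1\|_\infty\ge0.9\gamma$ for every such alignment.

In both cases the failure probability, averaged over $u$, is at least
$0.9-o(1)$. Some fixed $u$ attains this average, which completes the proof of
Theorem 2.

\section{Portfolio risk}

To prove Theorem 3, set $F=0$ when no alignment satisfies
(\ref{op})--(\ref{iso}). Otherwise the alignment is unique. By (\ref{equi}),
replacing $\Lambda$ by $P\Lambda$, for a signed permutation $P$, replaces $F$ by
$PFP^{-1}$. The law of $F$ is therefore invariant under these conjugations.

Invariance under permutations and (\ref{col}) give $\E|F_{ij}|^\nu\le Cr^\nu$.
Invariance under signs lets us attach independent random signs to the entries
of any one row or column of $F$. Normalize $\|b\|_\nu=1$ and put $q=q(b)$, so
that $\|q\|_\alpha=\Sigma_{\min}=1$. Khintchine's and Jensen's inequalities give
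\begin{align}
\E\|Fb\|_\nu^\nu&\le C\sum_i\E\Big(\sum_jF_{ij}^2b_j^2\Big)^{\nu/2}
\le CN(r\|b\|_2)^\nu\le C(r\sqrt N)^\nu\,,\label{Fb}\\
\E\|qF\|_\alpha^\alpha&\le\sum_j\Big(\sum_iq_i^2\,\E F_{ij}^2\Big)^{\alpha/2}
\le CN(r\omega)^\alpha\,.\label{qF}
\end{align}
Since $\alpha<2$ and $T\ge N$, we have $r\sqrt N\to0$.

Work now on the event of Theorem 1. The estimate of $b$ is $\hat b=B^{-1}b$, so
$\hat b-b=-B^{-1}(B-1)b$. By (\ref{op}), the dual form of (\ref{iso}), and
(\ref{Fb}),
\[
\|\hat b-b\|_\nu\le C(N^{-\delta}+\|Fb\|_\nu)=o_{\Prob}(1)\,.
\]
The function ${\rm sign}(x)|x|^{\nu-1}$ changes between $x$ and $y$ by at most
$(\nu-1)|x-y|(|x|+|y|)^{\nu-2}$. By H\"older's inequality, the map (\ref{qb}) is
thus Lipschitz from $\ell_\nu$ to $\ell_\alpha$ near the unit sphere, uniformly
in $N$. Hence $\|q(\hat b)-q\|_\alpha=o_{\Prob}(1)$.

Finally, $\hat pA=q(\hat b)B^{-1}$ and $qB^{-1}-q=-q(B-1)B^{-1}$. Using
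(\ref{iso}) once more,
\[
\Sigma(\hat p)\le1+C\big(N^{-\delta}+\|qF\|_\alpha
+\|q(\hat b)-q\|_\alpha\big)\,.
\]
Together with (\ref{qF}) this proves (\ref{risk}).

\section{Noise or signal?}

Let us return to the question in the title. Measured by the amount of data
required, a L\'evy market is easier than a Gaussian one. The large moves which
spoil the empirical covariance also make the rows of the factor matrix
recognizable within their linear span. In the proof, the distinction between
the two worlds appears in the exponents $1/2-1/\nu$ and $1/\alpha-1/2$, both of
which vanish at $\alpha=2$.

Three limitations should be kept in mind.
\begin{enumerate}
\item The estimator involves a search over matrices. We have shown that the
information is present in the data, but not that it can be extracted in
polynomial time when $T$ is proportional to $N$.
\item The factors are symmetric, exactly stable with a known common index, and
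independent in time. The proof of (T2) uses exact stability, and we make no
claim for other fat-tailed laws or for real price records.
\item The results concern large $N$. The exponent $\delta$ and the constants
were not optimized. The best rate in operator norm remains open, as does the
exact logarithmic factor in the Euclidean column error and, for $\alpha>1$, in
the $\ell_\nu$ error.
\end{enumerate}

Within the model, the question left in \cite{BJN} has a sharp answer. At a
fixed ratio $N/T$, the mixing matrix can be determined with vanishing relative
error if and only if this ratio is smaller than one.

\end{document}
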